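\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Non-unique Ergodicity for Damped Stochastic 2D Euler]{Non-unique Ergodicity and Failure of the Inviscid Limit for Damped, Stochastically Forced 2D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\Prb}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
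\newcommand{\GG}{\mathcal G}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
We construct a random force, consisting of white noise in every Fourier mode and an independent smooth force in four modes, for which the 2D Euler equations on the periodic box have exactly one invariant measure under any positive power of dissipation, but a continuum of ergodic invariant measures under linear damping. The unique invariant measures of the corresponding Navier-Stokes equations have no inviscid limit. More generally, we show that the critical power of dissipation, above which uniqueness holds whatever force is added to the white noise, equals the Gevrey exponent of that noise.
\end{abstract}

\maketitle

\section{Introduction}

Statistical theories of two dimensional turbulence describe a fluid which is stirred at random and slowed down by friction, in the limit of vanishing viscosity; see \cite{Kupiainen,KS}. Two things are usually taken for granted: that the stationary statistics converge in this limit, and that the limiting inviscid system has only one statistically steady state, provided the stirring is sufficiently random. In this work we show that both may fail, even when every Fourier mode is driven by its own Brownian motion.

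We consider the vorticity equation
\begin{align}
 &d\omega+(D\omega+u\cdot\nabla\omega)\,dt=f\,dt+d\zeta,\qquad u=\nabla^\perp\Delta^{-1}\omega, \label{eq:main}\\
 &D=\alpha+\nu\Lambda^\gamma,\qquad \alpha,\nu\ge0,\quad \gamma\in[0,2], \label{eq:D}
\end{align}
on $\TT=[-\pi,\pi]^2$, where $\Lambda=(-\Delta)^{1/2}$. Here $\zeta$ is a Wiener process, and $f$ is an independent force whose restrictions to the intervals $[j,j+1)$ are independent and identically distributed. If $\nu=0$ or $\gamma=0$ this is the damped Euler equation, and if $\nu>0$ and $\gamma=2$ it is the Navier-Stokes equation.

For the Navier-Stokes equations uniqueness of the invariant measure is known in great generality; see \cite{FM,BKL,EMS,KS}, and \cite{HM} for white noise in only four modes. Constantin, Glatt-Holtz and Vicol \cite{CGV} asked how low the power of dissipation may be taken. For $f=0$ and sufficiently many forced modes they proved unique ergodicity for every $\gamma>0$, and they singled out the damped Euler equation as lying beyond the available methods. A coupling proof of their theorem is given in \cite{GMR}. For the damped Euler equation, invariant measures were constructed by Bessaih and Ferrario \cite{BF20}. Uniqueness under strong damping was recently obtained by Bai, Feng and Zhao \cite{BFZ} for bounded forces, and by Karlsen, Tang and Wang \cite{KTW} for pseudo-differential noise. The inviscid limit of stationary statistics has been studied along subsequences in \cite{CR,BF14} and, with a different scaling, in \cite{KS,GSV}. For the Burgers equation the full limit exists \cite{EKMS}.

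The examples of non-uniqueness for fluid equations that we know of are of two kinds. In \cite{HS,NU} the noise is degenerate and leaves a proper subspace invariant. In \cite{HZZ} the solutions belong to a class in which the Cauchy problem is ill-posed. In our examples the Cauchy problem is globally well-posed, the noise may act on all modes, and every open set is reached from every point in one time step.

The mechanism is as follows. Weak dissipation reduces the size of the small scales of the initial datum, but a smooth noise never hides them. At any finite time the datum can therefore still be recognized, with certainty, from the solution. This alone is harmless, since a linear equation has the same property and is uniquely ergodic. The Euler nonlinearity, however, allows a force which does not depend on the state to read this information and to write it back at unit size. We let $f$ consist of such operations, of infinitely many levels, the higher levels being rarer and more precise. Each level passes the information down to the lower ones, so that it persists from the infinite past. This is in the spirit of the non-unique $g$-measures of Bramson and Kalikow \cite{BK}, and our result on the inviscid limit resembles the non-convergence of Gibbs states at zero temperature \cite{CH}. One obstacle is that an operation is not precise enough to be read by a second operation of the same level. We avoid it by giving the levels a law whose records are eventually never tied, a device used for random walks on groups in \cite{FHTV}.

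\subsection{Mathematical Setting and Assumptions on the Noise}
Let $H^s$ be the Sobolev space of real functions of mean zero, with norm $\|\omega\|_s=\|\Lambda^s\omega\|$, where $\|\cdot\|$ is the norm of $L^2$ for the normalized Lebesgue measure. As in \cite{CGV} the phase space is $H^r$, with $r>2$ fixed. Let $\{\phi_k\}_{k\in\ZZ^2_0}$, $\ZZ^2_0=\ZZ^2\setminus\{0\}$, be the real orthonormal Fourier basis, so that $\phi_k$ and $\phi_{-k}$ span
\[
 V_k=\operatorname{span}\{\cos (k\cdot x),\sin (k\cdot x)\}.
\]
We take $\zeta=\sum_k q_k\phi_kW^k$, with $q_k\ge0$ and independent standard Brownian motions $W^k$. For $\beta\in[0,1]$ we use an upper and a lower bound on the spectrum:
\begin{itemize}
\item[$(\mathrm A_\beta)$] there is $c_0>0$ such that $\sum_k|k|^{2r+6}e^{2c_0|k|^\beta}q_k^2<\infty$;
\item[$(\mathrm B_\beta)$] for every $b>\beta$ there is $c_b>0$ such that $q_k\ge c_be^{-|k|^b}$ for all $k$.
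\end{itemize}
The power law $q_k=|k|^{-s}$, $s>r+4$, satisfies both with $\beta=0$. The Gevrey spectrum $q_k=e^{-|k|^\beta}$ satisfies both with the given $\beta>0$. Noise in finitely many modes, as in \cite{HM,CGV}, satisfies $(\mathrm A_1)$. We always assume $(\mathrm A_\beta)$, so that $\zeta$ has continuous paths in
\[
 Y=\{z:\|e^{c_0\Lambda^\beta}z\|_{r+3}<\infty\}\subset H^{r+3}.
\]

We call $f$ \emph{admissible} if the restrictions $f(j+\cdot)|_{[0,1)}$, $j\ge0$, are i.i.d.\ random elements of $L^2(0,1;H^{r+3})$, independent of $\zeta$. The forces that we construct take values in the four dimensional space
\[
 E=V_{(1,0)}\oplus V_{(1,1)}.
\]

\subsection{Well-posedness and Markovian Framework}
The operator $D$ has the symbol $d(|k|)=\alpha+\nu|k|^\gamma$, and it is determined by the point $(d(1),d(2),d(4))\in\RR^3$, with which we identify it. Let $\DD_n\subset\RR^3$ be the compact set of operators \eqref{eq:D} with $\alpha,\nu\le n$. For each $k$ the number $d(|k|)$ is a continuous function on $\DD_n$, since $\DD_n$ is a quotient of $[0,n]^2\times[0,2]$.

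Put $B(a,b)=\nabla^\perp\Delta^{-1}a\cdot\nabla b$. For a continuous path $z$ with $z(0)=0$ we consider
\begin{equation}\label{eq:path}
 \omega(t)+\int_0^t\big(D\omega+B(\omega,\omega)\big)\,ds=\omega_0+z(t).
\end{equation}

\begin{proposition}[\bf Well-posedness]\label{prop:wp}
For $\omega_0\in H^r$, $z\in C([0,T];H^{r+3})$ and $D\in\DD_n$, equation \eqref{eq:path} has a unique solution $\omega(t)=S_t(D,\omega_0,z)$ in $C([0,T];H^r)$. It is jointly continuous in $(t,D,\omega_0,z)$, with values in $H^r$.
\end{proposition}

For admissible $f$ the values $\omega_j=\omega(j)$ of the solution of \eqref{eq:main} at integer times form a Markov chain on $H^r$, whose transition function we denote by $\PP^D$. By Proposition~\ref{prop:wp} and dominated convergence,
\begin{equation}\label{eq:feller}
 (D,\omega)\mapsto \PP^Dg(\omega)\ \text{ is continuous on }\DD_n\times H^r\text{ for every }g\in C_b(H^r).
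\end{equation}
In particular the chain is Feller. An \emph{invariant measure} means an invariant probability measure of this chain.

\subsection{Notation}
We write $P_N$ for the projection on the modes $|k|\le N$, and $L_a\rho=B(a,\rho)+B(\rho,a)$ for the linearization of the nonlinear term at $a$. With $e_k=e^{ik\cdot x}$, $L_p=L_{e_p}$ and $p\times k=p_1k_2-p_2k_1$ we have
\begin{equation}\label{eq:L}
 L_pe_k=(p\times k)\big(|p|^{-2}-|k|^{-2}\big)e_{p+k}.
\end{equation}
Note that $B(\sigma,\sigma')=0$ for $\sigma,\sigma'\in V_p$. Constants $C$ may change from line to line.

\subsection{Main Results}
Our main result is the following.

\begin{theorem}[\bf Non-uniqueness of Invariant Measures]\label{thm:non}
Let $\beta\in[0,1]$, assume $(\mathrm A_\beta)$, and let $p_*\in(0,1)$. There is an admissible force $f$ with paths in $C^\infty([0,\infty);E)$, which vanishes on each interval $[j,j+1]$ with probability at least $1-p_*$ and does not depend on $\alpha,\nu,\gamma$, with the following properties.
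\begin{itemize}
\item[(i)] For all $\alpha,\nu\ge0$ and $\gamma\in[0,2]$ there is an invariant measure.
\item[(ii)] If $\nu=0$, or $\gamma=0$, or $\gamma<\beta$, there is a family $\{\mu^\theta\}_{\theta\in[0,1]}$ of mutually singular ergodic invariant measures.
\item[(iii)] If $q_k>0$ for $k=\pm(1,0),\pm(1,1)$, every invariant measure has support $H^r$.
\end{itemize}
\end{theorem}

Part (ii) covers the damped Euler equation with any friction coefficient. With $\beta=1$ it also covers the equation of \cite{CGV} for every $\gamma<1$: however large the finite number of modes carrying white noise, uniqueness is destroyed by an independent force in four of them. By \cite[Theorem 3.16]{HM}, when both (ii) and (iii) apply the chain is not asymptotically strong Feller at any point.

The next result shows that the range of $\gamma$ in (ii) is sharp.

\begin{theorem}[\bf Uniqueness above the Critical Power]\label{thm:uniq}
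Assume $(\mathrm A_\beta)$ and $(\mathrm B_\beta)$, and let $\nu>0$ and $\gamma>\beta$. For every admissible force the measures $\PP^D(\omega_0,\cdot)$, $\omega_0\in H^r$, are mutually equivalent. Hence there is at most one invariant measure, and if it exists, the law of $\omega_j$ converges to it in total variation for every $\omega_0$.
\end{theorem}

Thus $\beta$ is the critical power for an ergodic theory that relies only on the non-degeneracy of the white noise. For a power law spectrum, one and the same force gives exactly one invariant measure for every $\gamma>0$ and $\nu>0$, and a continuum of them for $\gamma=0$. One might hope that vanishing viscosity selects one of the latter. It does not.

\begin{theorem}[\bf Failure of the Inviscid Limit]\label{thm:limit}
Assume $(\mathrm A_\beta)$ and $(\mathrm B_\beta)$. The force in Theorem~\ref{thm:non} may be chosen so that the following holds for all $\alpha\ge0$ and $\gamma\in(\beta,2]$. The unique invariant measures $\mu_{\alpha,\nu,\gamma}$, $0<\nu\le1$, are tight on $H^r$, but do not converge as $\nu\to0$. Their limit points include a continuum of mutually singular invariant measures of the Euler equation with damping $\alpha$. If $\beta=0$, the same is true as $\gamma\to0$ with $\nu>0$ fixed, the limiting damping being $\alpha+\nu$.
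\end{theorem}

Because of the tightness, convergence also fails in the weaker topologies, such as that of finite dimensional distributions.

\begin{remark}[\bf Scope]
The force $f$ is obtained by compactness arguments. It is almost surely smooth, but we have no moment bound for it, and its rare large values are essential to the proof. Our results therefore do not decide the purely Gaussian problem $f=0$, $\gamma=0$ raised in \cite{CGV}. They show that a proof of uniqueness for that problem must use more than non-degeneracy and irreducibility, for instance bounds on the tails of the forcing. We also leave open whether uniqueness holds at $\gamma=\beta>0$.
\end{remark}

Section~\ref{sec:apriori} shows that solutions remember their initial regularity. Section~\ref{sec:control} provides the controls which read and rewrite this information. Theorems~\ref{thm:non}, \ref{thm:uniq} and \ref{thm:limit} are proved in Sections~\ref{sec:constr}, \ref{sec:uniq} and \ref{sec:limit}.

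\section{A Priori Estimates. Continuous Dependence and Conservation of Regularity}\label{sec:apriori}

\subsection{Continuous Dependence}
Let $v\in L^\infty(0,T;H^{r+1})$ be divergence free, and let $U(t,t')$ be the propagator of $\partial_t\rho+v\cdot\nabla\rho+D\rho=0$. The Kato-Ponce inequality \cite{KP},
$\|[\Lambda^s,v\cdot\nabla]\rho\|\le C(\|\nabla v\|_{L^\infty}\|\rho\|_s+\|v\|_s\|\nabla\rho\|_{L^\infty})$, gives
\begin{equation}\label{eq:U}
 \|U(t,t')\|_{H^s\to H^s}\le\exp\Big(C\int_{t'}^t\|v\|_{r+1}\Big),\qquad r\le s\le r+1,\quad t'\le t,
\end{equation}
with $C$ independent of $D$. If $D$ is a scalar the equation may also be solved backward, and $U(t,t')$ is an isomorphism of each of these spaces.

\begin{lemma}[\bf Compactness]\label{lem:compact}
Let $\partial_t\rho_j+v_j\cdot\nabla\rho_j+D_j\rho_j=G_j$ on $[0,T]$, where $D_j$ has the form \eqref{eq:D}, $\nabla\cdot v_j=0$, and $v_j,G_j$ are bounded in $L^\infty(0,T;H^{r+1})$. If $\{\rho_j(0)\}$ is precompact in $H^r$, then so is $\{\rho_j(t):j\ge1,\ t\le T\}$.
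\end{lemma}

\begin{proof}
By \eqref{eq:U} and Duhamel's formula, $\rho_j(t)-U_j(t,0)(1-P_N)\rho_j(0)$ is bounded in $H^{r+1}$ for each $N$. The subtracted term tends to zero in $H^r$ as $N\to\infty$, uniformly in $j$ and $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
The function $\rho=\omega-z$ solves
\begin{equation}\label{eq:rho}
 \partial_t\rho+B(\omega,\rho)+D\rho=-B(\omega,z)-Dz.
\end{equation}
Global existence and uniqueness are classical; see \cite[Chapter 3]{MB} and \cite[Proposition 1.1]{CGV}. The maximum principle bounds $\|\rho\|_{L^\infty}$, and the Beale-Kato-Majda estimate then bounds $\|\rho\|_r$, uniformly for $D\in\DD_n$ and for bounded $\omega_0$ and $z$. The right side of \eqref{eq:rho} is therefore bounded in $H^{r+1}$.

If $(D_j,\omega_{0,j},z_j)\to(D,\omega_0,z)$, the difference $\delta=\rho_j-\rho$ satisfies
\[
 \partial_t\delta+B(\omega_j,\delta)+D_j\delta=-B(\omega_j-\omega,\omega)-B(\omega_j,z_j-z)-D_j(z_j-z)-(D_j-D)\omega .
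\]
The right side has $L^2$ norm at most $C\|\delta\|+o(1)$. Hence $\rho_j\to\rho$ in $C([0,T];L^2)$, and Lemma~\ref{lem:compact} upgrades this to convergence in $C([0,T];H^r)$.
\end{proof}

\subsection{Conservation of Regularity}
Let $\MM$ be the set of operators in Theorem~\ref{thm:non}(ii), that is, those which are scalar or have $\gamma<\beta$.

\begin{proposition}[\bf Memory]\label{prop:memory}
There is a continuous curve $[0,1]\ni\theta\mapsto a_\theta\in H^r$ such that, for all $D,D'\in\MM$, all $t,t'\ge0$ and all continuous $Y$-valued paths $z,z'$,
\[
 S_t(D,a_\theta,z)=S_{t'}(D',a_{\theta'},z')\quad\Longrightarrow\quad\theta=\theta'.
\]
\end{proposition}

\begin{proof}[Proof for $\beta=0$]
Here $D$ is a scalar. By \eqref{eq:U} and \eqref{eq:rho} we have $\omega(t)-U(t,0)\omega_0\in H^{r+1}$, where $U$ is the propagator with velocity $u$. So for $s\in[r,r+1]$ we have $\omega(t)\in H^s$ if and only if $\omega_0\in H^s$. It suffices to take
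\[
 a_\theta=\sum_{n\ge1}n^{-r-1-\theta/4}\cos(nx_1),
\]
which belongs to $H^s$ exactly when $s<r+\frac12+\frac\theta4$.
\end{proof}

\begin{proof}[Proof for $\beta>0$]
For a concave nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$, put $|\rho|_\varphi=\|e^{\varphi(\Lambda)}\rho\|_r$, with inner product $\langle\cdot,\cdot\rangle_\varphi$. For $s\in[1,3]$ let
\[
 \psi_s(x)=\int_0^x\frac{y^{\beta-1}}{\log^s(e+y)}\,dy,\qquad \GG_s=\{\rho:|\rho|_{\tau\psi_s}<\infty\text{ for some }\tau>0\}.
\]
Each $\psi_s$ is concave, and $\psi_s(x)\sim x^\beta/(\beta\log^sx)$ as $x\to\infty$. The function
\[
 a_\theta=\sum_{n\ge1}e^{-\psi_{1+\theta}(n)}\cos(nx_1)
\]
belongs to $\GG_s$ exactly when $s\ge1+\theta$. Since $Y\subset\GG_s$, it suffices to show that a solution of \eqref{eq:rho} with $D\in\MM$ and $\rho(0)\in\GG_3$ satisfies
\begin{equation}\label{eq:iff}
 \rho(0)\in\GG_s\iff\rho(T)\in\GG_s .
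\end{equation}

Such a solution is smooth in $x$, by Proposition~\ref{prop:wp} with larger values of $r$. Fix $t_0\in[0,T]$ and a weight $\varphi_0\le2\psi_s$ as above, and set
\[
 \varphi=e^{-M|t-t_0|}\varphi_0,\qquad y=|\rho(t)|_\varphi^2,\qquad w=|\varphi(\Lambda)^{1/2}\rho(t)|_\varphi^2 .
\]
Since $\psi_s(x)=o(x^\beta)$, we have $|\Lambda^2z|_\varphi\le C\|z\|_Y$. Let a prime denote differentiation with respect to $|t-t_0|$. Then \eqref{eq:rho} and Lemma~\ref{lem:comm} give
\begin{equation}\label{eq:gevrey}
 \tfrac12y'+Mw\le C_1(1+\sqrt y)(1+y+w)-\operatorname{sgn}(t-t_0)\langle D\rho,\rho\rangle_\varphi,
\end{equation}
where $C_1$ does not depend on $t_0$, $M$ or $\varphi_0$.

\emph{Forward in time.} Let $R=1+\sup_{[0,T]}\|\rho\|_r^2$ and suppose that $\rho(t_0)\in\GG_s$. By dominated convergence there is $\tau\in(0,1]$ with $|\rho(t_0)|^2_{\tau\psi_s}\le R$. Take the bounded weight $\varphi_0=\min(\tau\psi_s,N)$ and $M=C_1(1+\sqrt{2R})$. As long as $y\le2R$, \eqref{eq:gevrey} gives $y'\le2M(1+2R)$. Hence $y\le2R$ on $[t_0,t_0+h]\cap[0,T]$, where
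\begin{equation}\label{eq:h}
 h=\frac{R}{2M(1+2R)} .
\end{equation}
Now let $N\to\infty$. Since $h$ depends neither on $t_0$ nor on $\tau$, finitely many such steps show that $\rho(0)\in\GG_s$ implies $\sup_{[0,T]}|\rho|_{\tau'\psi_s}<\infty$ for some $\tau'>0$.

\emph{Backward in time.} By the previous step with $s=3$ there is $\tau_0\in(0,1]$ with $\sup_{[0,T]}|\rho|_{2\tau_0\psi_3}<\infty$. Let now $R=1+\sup_{[0,T]}|\rho|^2_{\tau_0\psi_3}$ and suppose that $\rho(t_0)\in\GG_s$. By the Cauchy-Schwarz inequality and dominated convergence there is $\tau\in(0,1]$ with $|\rho(t_0)|^2_{\tau_0\psi_3+\tau\psi_s}\le R$. Take $\varphi_0=\tau_0\psi_3+\min(\tau\psi_s,N)$. The choice of $\tau_0$ makes all terms in \eqref{eq:gevrey} finite. For $|t-t_0|\le1/M$ we have $\varphi\ge\tau_0\psi_3/e$. Since $D\in\MM$ we also have $d(|k|)\le C\psi_3(|k|)$, and so $\langle D\rho,\rho\rangle_\varphi\le C_2w$ with $C_2$ independent of $t_0,\tau,M,N$. Choose $M=C_1(1+\sqrt{2R})+C_2$. As before $y\le2R$ on $[t_0-h,t_0]\cap[0,T]$, with $h\le1/M$ given by \eqref{eq:h}. Letting $N\to\infty$ and iterating, we obtain the converse implication in \eqref{eq:iff}.
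\end{proof}

\section{Simultaneous Controllability}\label{sec:control}

We need to steer many solutions with a single control. For ordinary differential equations this is known as ensemble controllability \cite{ABS,AS20}. Our starting point is the saturation method of Agrachev and Sarychev \cite{AS06}, in the short time form used in \cite{GHM}. We give a full proof, since uniformity in the dissipation and in the noise is essential below.

Throughout this section we fix $\DD=\DD_n$ and a compact set $Z\subset C([0,1];H^{r+3})$ of paths starting at $0$. For $\tau\le1$ and $g\in C_c^\infty((0,\tau);E)$ we write
\[
 S^g(D,\omega,z)=S_\tau\Big(D,\omega,z+\int_0^\cdot g\Big).
\]

\begin{proposition}[\bf Simultaneous Control]\label{prop:control}
Let $K\subset H^r$ be compact, let $\Phi:\DD\times K\to H^r$ be continuous, and let $\eps\in(0,1)$. There are $\tau<\eps$ and $g\in C_c^\infty((0,\tau);E)$ such that
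\begin{equation}\label{eq:attain}
 \|S^g(D,\omega,z)-\Phi(D,\omega)\|_r<\eps\qquad\text{on }\DD\times K\times Z .
\end{equation}
\end{proposition}

\subsection{Attainable Maps and Short Time Limits}
We extend paths as constants beyond $t=1$ and replace $Z$ by the compact set $\{z(s+\cdot)-z(s):z\in Z,\ s\in[0,1]\}$. Thus $Z$ is invariant under time shifts.

\begin{definition}
A continuous map $\Phi:\DD\times H^r\to H^r$ is \emph{attainable} if for every compact $K$ and every $\eps\in(0,1)$ there are $\tau<\eps$ and $g$ for which \eqref{eq:attain} holds.
\end{definition}

Maps are composed at equal values of $D$, and we omit $D$ when a map does not depend on it. We use two rules.
\begin{itemize}
\item[(R1)] Compositions of attainable maps are attainable. So are limits which are uniform on compact sets, and in particular strong limits of sequences of attainable bounded linear operators.
\item[(R2)] Let $\Phi_j,\Psi_j$ be attainable and $\tau_j\to0$. If $\Psi_j\circ S_{\tau_j}(\cdot,\cdot,z)\circ\Phi_j\to\Phi$ uniformly on compact sets and uniformly in $z\in Z$, then $\Phi$ is attainable.
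\end{itemize}
Both follow by concatenating controls, provided these are chosen in reverse order. First choose the control for the last map, on the compact set of its exact inputs. By Proposition~\ref{prop:wp} and compactness, the strict inequality \eqref{eq:attain} persists when the inputs of $S^g$ are perturbed by less than some $\delta>0$. Then choose the preceding control so that the errors in these inputs are less than $\delta$.

\begin{lemma}[\bf Short Time Limits]\label{lem:short}
As $\tau\to0$ the following limits hold in $H^r$, uniformly for $D\in\DD$, $z\in Z$, $\omega$ in a compact set, and $\sigma$ in a bounded subset of a finite dimensional space of trigonometric polynomials.
\begin{itemize}
\item[(a)] $S^g(D,\omega,z)\to\omega+\sigma$ if $\sigma\in E$ and $g(t)=\tau^{-1}\chi(t/\tau)\sigma$, where $\chi\in C_c^\infty(0,1)$ has integral $1$.
\item[(b)] $S_\tau(D,\omega+\tau^{-1/2}\sigma,z)-\tau^{-1/2}\sigma\to\omega-B(\sigma,\sigma)$.
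\item[(c)] $S_\tau(D,\omega+\tau^{-1}\sigma,z)-\tau^{-1}\sigma\to e^{-L_\sigma}\omega-D\sigma$ if $\sigma\in V_p$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to argue along sequences on which $(D,\omega,\sigma)$ converges. Let $\lambda=0$, $\tau^{-1/2}$, $\tau^{-1}$ in the three cases. Let $y(s)=z(\tau s)$, to which we add $\sigma\int_0^s\chi$ in case (a). Write the solution at time $\tau s$, $s\in[0,1]$, as $\lambda\sigma+w(s)$ with $w=\rho+y$. Then $\rho(0)=\omega$ and
\[
 \partial_s\rho+L_aw+\tau B(w,w)+\tau Dw+b=0,\qquad a=\tau\lambda\sigma,\quad b=\tau\lambda^2B(\sigma,\sigma)+\tau\lambda D\sigma .
\]
The pair $(a,b)$ converges to $(a_*,b_*)=(0,0)$, $(0,B(\sigma,\sigma))$ and $(\sigma,D\sigma)$ respectively, and $L_ay\to0$ in all three cases. The equation has the form treated in Lemma~\ref{lem:compact}, with dissipation $\tau D$ and
\[
 v=\nabla^\perp\Delta^{-1}(a+\tau w),\qquad G=-v\cdot\nabla y-B(w,a)-\tau Dy-b .
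\]
The $H^r$ energy estimate gives $\frac d{ds}\|\rho\|_r\le C(1+\|\rho\|_r)+C\tau\|\rho\|_r^2$. So for small $\tau$ the function $\rho$ is bounded in $H^r$ on $[0,1]$, the functions $v$ and $G$ are bounded in $H^{r+1}$, and the values $\rho(1)$ are precompact in $H^r$. Moreover $\partial_s\rho+L_{a_*}\rho+b_*\to0$ in $L^\infty(0,1;L^2)$. Therefore
\[
 \rho(1)\to e^{-L_{a_*}}\omega-\int_0^1e^{-sL_{a_*}}b_*\,ds
\]
in $L^2$, and hence in $H^r$. In case (c) the integral equals $D\sigma$, because $L_\sigma$ vanishes on $V_p$.
\end{proof}

\subsection{Translations and Phases}

\begin{lemma}\label{lem:transl}
Translation by any trigonometric polynomial of mean zero is attainable.
\end{lemma}

\begin{proof}
Say that $k$ is reached if all translations by elements of $V_k=V_{-k}$ are attainable. By Lemma~\ref{lem:short}(a), $(1,0)$ and $(1,1)$ are reached. Suppose that $p$ and $k$ are reached, and let $\sigma\in V_p$, $\sigma'\in V_k$. By Lemma~\ref{lem:short}(b) and (R2), translation by $-B(\sigma+\sigma',\sigma+\sigma')=-L_\sigma\sigma'$ is attainable. By bilinearity and composition, so is translation by any element of the span of such vectors. In view of \eqref{eq:L}, $p\pm k$ are reached whenever $p\times k\ne0$ and $|p|\ne|k|$.

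This gives successively $(0,1)$, $(2,1)$, $(2,0)=(2,1)-(0,1)$ and $(1,-1)=(2,0)-(1,1)$. Adding unit vectors repeatedly to $(1,\pm1)$ gives all $k$ with $k_1\ge1$ and $k_2\neq0$. Finally $(m,0)=(m,1)-(0,1)$ and $(0,m)=(1,m)-(1,0)$.
\end{proof}

\begin{lemma}\label{lem:phase}
For every odd function $\vartheta:\ZZ_0^2\to\RR$ the multiplier $e_k\mapsto e^{i\vartheta(k)}e_k$ is attainable. For $\sigma\in V_p$ the operator $e^{L_\sigma}$ and the translation by $D\sigma$ are attainable.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:short}(c) and \ref{lem:transl} and (R2), the map $\Gamma_\sigma(D,\omega)=e^{L_\sigma}\omega+D\sigma$ is attainable for every $\sigma\in V_p$. Take $\sigma=\cos(p\cdot x)$ and $\sigma'=\sin(p\cdot x)$, and put $L=L_\sigma$, $L'=L_{\sigma'}$. Since $L$ and $L'$ vanish on $V_p$, the translations cancel in
\[
 Q(h):=\Gamma_{h\sigma}\Gamma_{h\sigma'}\Gamma_{-h\sigma}\Gamma_{-h\sigma'}=e^{hL}e^{hL'}e^{-hL}e^{-hL'} .
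\]

Write $L=X+J$ with $X=B(\sigma,\cdot)$ and $J=B(\cdot,\sigma)$, and likewise $L'=X'+J'$. The operators $X,X'$ have order one and generate parallel shear flows, which commute. The operators $J,J'$ have order $-1$, so their products with $X$ or $X'$, in either order, are bounded on $H^r$. Hence multiplying $J$ or $J'$ on either side by $e^{hX}$ or $e^{hX'}$ changes it by $O(h)$ in operator norm, and Duhamel's formula gives $e^{hL}=e^{hX}+hJ+O(h^2)$. Multiplying the four factors we find $Q(h)=1+O(h^2)$ in operator norm.

On trigonometric polynomials, Taylor's formula shows that $h^{-2}(Q(h)-1)\to[L,L']$. By the norm bound this limit is strong on $H^r$. The binomial expansion then gives $Q(\sqrt{t/N})^N\to e^{t[L,L']}$ strongly as $N\to\infty$, for $t\ge0$. Exchanging $L$ and $L'$, we see that $e^{t[L,L']}$ is attainable for all real $t$. By \eqref{eq:L}, $[L,L']=\frac i2[L_p,L_{-p}]$ is the multiplier $\frac i2m_p(k)$, where $m_p(\pm p)=0$ and otherwise
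\[
 m_p(k)=(p\times k)^2\Big(\frac1{|p|^2}-\frac1{|k|^2}\Big)\Big(\frac1{|k-p|^2}-\frac1{|k+p|^2}\Big)
 =\frac{4(p\times k)^2(|k|^2-|p|^2)(p\cdot k)}{|k|^2|p|^2|p-k|^2|p+k|^2}.
\]

Let $k^1,\dots,k^N$ be distinct modulo sign. As a polynomial in $p$, $|p-k^i|^2$ is irreducible over $\RR$. It divides the denominator of $m_p(k^i)$, but neither its numerator nor the denominator of $m_p(k^j)$ for $j\ne i$. So the rational functions $p\mapsto m_p(k^i)$ are linearly independent. Their restrictions to the lattice are also independent, since a nonzero polynomial cannot vanish at all but finitely many lattice points. Thus the vectors $(m_p(k^i))_{i\le N}$, $p\in\ZZ_0^2$, span $\RR^N$. Consequently there are attainable unitary multipliers which agree with $e^{i\vartheta}$ on any given finite set, and (R1) gives the first claim.

In particular $-1$ is attainable. It remains to note that $e^{L_\sigma}=\Gamma_{\sigma/2}\circ(-1)\circ\Gamma_{\sigma/2}\circ(-1)$ for $\sigma\in V_p$, and that $\Gamma_\sigma\circ e^{-L_\sigma}$ is the translation by $D\sigma$.
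\end{proof}

\subsection{Linear Maps}
Let $E_{j,k}e_l=\delta_{kl}e_j$. A \emph{finite matrix} is a finite linear combination of the $E_{j,k}$. We call it real if it preserves real functions.

\begin{lemma}\label{lem:linear}
Every real finite matrix is attainable.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the set of real finite matrices $A$ such that $e^{tA}$ is attainable for all $t\in\RR$. By the Lie product formulas it is a real Lie algebra. Let $A\in\mathfrak a$, $\sigma\in V_p$ and $A_h=e^{hL_\sigma}Ae^{-hL_\sigma}$. By Lemma~\ref{lem:phase} the maps $e^{tA_h}$ are attainable, and by the product formula for bounded operators so are the maps $e^{t(A_h-A)/h}$. As $h\to0$, $(A_h-A)/h$ converges in norm to the finite matrix $[L_\sigma,A]$, which therefore lies in $\mathfrak a$. Thus the complex Lie algebra $\mathfrak g=\mathfrak a+i\mathfrak a$ is invariant under every $\ad L_p$. By Lemma~\ref{lem:phase} it contains $H_k=E_{k,k}-E_{-k,-k}$.

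For $j\times k\ne0$, only the entries $(j,k)$ and $(-k,-j)$ of $L_{j-k}$ survive in $[H_j,[H_k,L_{j-k}]]$, and both are multiplied by $-1$. By \eqref{eq:L} it follows that
\[
 N_{j,k}=\big(|j-k|^{-2}-|k|^{-2}\big)E_{j,k}-\big(|j-k|^{-2}-|j|^{-2}\big)E_{-k,-j}\in\mathfrak g .
\]
For $j=(1,0)$ and $k=(1,1)$ the second coefficient vanishes and the first does not. So $E_{a,b}\in\mathfrak g$ for one pair with $a\ne\pm b$. For any such pair, the commutators $[N_{j,a},E_{a,b}]$ and $[E_{a,b},N_{b,k}]$ show that
\begin{align*}
 E_{j,b}\in\mathfrak g&\quad\text{if } j\ne\pm b,\ j\times a\ne0,\ |j-a|\ne|a|,\\
 E_{a,k}\in\mathfrak g&\quad\text{if } k\ne\pm a,\ k\times b\ne0,\ |k-b|\ne|k|.
\end{align*}
Given any $j\ne\pm k$, these rules allow the steps $(a,b)\to(a',b)\to(a',b')\to(j,b')\to(j,k)$, provided first $a'$ and then $b'$ are chosen outside finitely many lines and circles. Thus $E_{j,k}\in\mathfrak g$ for all $j\ne\pm k$. These matrices generate all traceless finite matrices. Hence every linear map of determinant one on a space $P_MH^r$, extended by the identity on the other modes, is attainable.

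Let finally $A$ be a real finite matrix, and let $M$ be so large that $A=P_MAP_M$ and $A$ is singular on $P_MH^r$. Then $A$ is a limit of linear maps $A'$ of $P_MH^r$ with positive determinant. For $|k|>M$, the map which equals $A'$ on $P_MH^r$, $(\det A')^{-1/2}$ on $V_k$, and the identity on the other modes is attainable. Taking strong limits, first as $|k|\to\infty$, then as $A'\to A$, and then as $M\to\infty$, we obtain $A$.
\end{proof}

\subsection{Nonlinear Maps}

\begin{proof}[Proof of Proposition~\ref{prop:control}]
Enumerate the real Fourier basis as $\phi^1,\phi^2,\dots$, identify $\RR^m$ with the span of the first $m$ elements, and let $\pi_m$ be the projection on it. Call $F:\RR^m\to\RR^{m'}$ attainable if $F\circ\pi_m$ is. By Lemmas~\ref{lem:transl} and \ref{lem:linear} all affine maps are attainable.

We claim that $y\mapsto(y_1,\dots,y_m,y_1^2)$ is attainable. Let $\sigma=\cos(Nx_1)+\cos(2Nx_2)$. By \eqref{eq:L}, $B(\sigma,\sigma)$ is a nonzero element of $V_{(N,2N)}\oplus V_{(N,-2N)}$. So for large $N$ there is a real finite matrix $\Psi$ which is the identity on $\RR^m$ and satisfies $\Psi\sigma=0$ and $\Psi B(\sigma,\sigma)=-\phi^{m+1}$. With $y=\pi_m\omega$, the map $\omega\mapsto y+\tau^{-1/2}y_1\sigma$ is also a real finite matrix. By Lemma~\ref{lem:short}(b), applied with $y_1\sigma$ in place of $\sigma$,
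\[
 \Psi S_\tau\big(D,y+\tau^{-1/2}y_1\sigma,z\big)\to y+y_1^2\phi^{m+1},
\]
and the claim follows from (R2). Since $4ab=(a+b)^2-(a-b)^2$, all polynomial maps are attainable.

Next, the map $(D,\omega)\mapsto(d(1),d(2),d(4),\pi_m\omega)\in\RR^{3+m}$ is attainable. Indeed, a finite matrix moves $\pi_m\omega$ to modes other than $\cos x_1$, $\cos2x_1$, $\cos4x_1$. By Lemma~\ref{lem:phase} we may then add $D(\cos x_1+\cos2x_1+\cos4x_1)$, and a second finite matrix puts the coordinates in order.

Thus every map $\DD\times H^r\to\RR^{m'}$ which is polynomial in $D\in\RR^3$ and in finitely many coordinates of $\omega$ is attainable. Since $\Phi$ has compact range, $\pi_{m'}\Phi\to\Phi$ uniformly. By the Stone-Weierstrass theorem $\pi_{m'}\Phi$ is a uniform limit of such polynomial maps on $\DD\times K$.
\end{proof}

\section{Construction of the Force. Existence and Non-uniqueness of Invariant Measures}\label{sec:constr}

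\subsection{The Force}
Let $(\xi_j)_{j\in\ZZ}$ be i.i.d.\ nonnegative integers, independent of $\zeta$, with
\[
 \Prb(\xi_j\ge n)=\frac{p_*}n,\qquad\text{so that}\qquad \Prb(\xi_j=n\mid\xi_j\ge n)=\frac1{n+1},\qquad n\ge1 .
\]
We call $\xi_j$ the \emph{level} of the time $j$. We shall define $f_0=0$ and $f_n\in C_c^\infty((0,1);E)$ for $n\ge1$, and set
\begin{equation}\label{eq:force}
 f(t)=f_{\xi_j}(t-j),\qquad t\in[j,j+1).
\end{equation}
This force is admissible and smooth. Extend $\zeta$ to negative times, and let $\zeta_j=\zeta(j+\cdot)-\zeta(j)\in C([0,1];Y)$. The chain is then
\[
 \omega_{j+1}=F_{\xi_j}(D,\omega_j,\zeta_j),\qquad F_n(D,\omega,z)=S_1\Big(D,\omega,z+\int_0^\cdot f_n\Big).
\]

Choose integers $T_n$, and then increasing compact sets $Z_n\subset C([0,1];Y)$ of paths starting at $0$, such that the following has probability at least $1-2^{-n}$:
\begin{equation}\label{eq:window}
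 \text{among $T_n$ given consecutive times $j$, at least two have $\xi_j\ge n$, and all have $\zeta_j\in Z_n$.}
\end{equation}
Let $\MM_n\subset\DD_n$ be the compact set of operators \eqref{eq:D} with $\alpha,\nu\le n$ and $\gamma\le\beta(1-1/n)$. These sets increase to $\MM$, and $\MM_n$ contains all scalars in $\DD_n$. For use in the inviscid limit we also put
\[
 \kappa(D)=d(2)-d(1)=\nu(2^\gamma-1),\qquad \theta_*(D)=\sin^2\frac1{\kappa(D)},
\]
with $\theta_*(D)=0$ when $\kappa(D)=0$, that is, when $D$ is a scalar.

Suppose that $f_0,\dots,f_{n-1}$ and positive numbers $\eta_1,\dots,\eta_{n-1}$ have been chosen. Let $\WW_n$ be the compact space of words
\[
 \bw=\big((l_1,z_1),\dots,(l_i,z_i)\big),\qquad 0\le i\le T_n,\quad 0\le l_1,\dots,l_i<n,\quad z_1,\dots,z_i\in Z_n .
\]
Let $F_\bw(D,\omega)$ be the result of applying $F_{l_1}(D,\cdot,z_1),\dots,F_{l_i}(D,\cdot,z_i)$ to $\omega$, in this order. With $a_\theta$ as in Proposition~\ref{prop:memory}, the set
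\[
 K_n=\{F_\bw(D,a_\theta):D\in\DD_n,\ \bw\in\WW_n,\ \theta\in[0,1]\}
\]
is compact in $H^r$.

By Proposition~\ref{prop:memory}, $\theta$ is a well-defined function of the point $F_\bw(D,a_\theta)$ on the part of $K_n$ which comes from $D\in\MM_n$. This function is continuous, since a continuous surjection between compact metric spaces is a quotient map. By Tietze's theorem it extends to a continuous function $R_n:H^r\to[0,1]$. Its error
\[
 \mathcal E_n(D)=\max_{\bw\in\WW_n,\ \theta\in[0,1]}\big|R_n(F_\bw(D,a_\theta))-\theta\big|
\]
is continuous on $\DD_n$ and vanishes on $\MM_n$. Define
\begin{equation}\label{eq:Theta}
 \chi_n=\min(1,2^n\mathcal E_n),\qquad \Theta_n(D,\omega)=(1-\chi_n(D))R_n(\omega)+\chi_n(D)\theta_*(D).
\end{equation}
The function $\Theta_n:\DD_n\times H^r\to[0,1]$ is continuous, because $\chi_n$ vanishes wherever $\kappa$ does. We now make three choices, in order.
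\begin{itemize}
\item[(C1)] Choose $\delta_n>0$ such that for all $1\le m<n$ and all $(D,\theta,z,\bw)\in\DD_m\times[0,1]\times Z_m\times\WW_m$,
\[
 \|\omega-F_0(D,a_\theta,z)\|_r<\delta_n\quad\Longrightarrow\quad \big\|F_\bw(D,\omega)-F_\bw\big(D,F_0(D,a_\theta,z)\big)\big\|_r<\eta_m .
\]
\item[(C2)] Choose $f_n$ such that for all $D\in\DD_n$, $z\in Z_n$ and $\omega\in K_n$,
\begin{equation}\label{eq:write}
 \big\|F_n(D,\omega,z)-F_0(D,a_{\Theta_n(D,\omega)},z)\big\|_r<\delta_n .
\end{equation}
\item[(C3)] Choose $\eta_n\in(0,2^{-n})$ such that \eqref{eq:write} remains true whenever $\dist(\omega,K_n)<\eta_n$, and such that $|R_n(\omega)-R_n(\omega')|<2^{-n}$ whenever $\omega'\in K_n$ and $\|\omega-\omega'\|_r<\eta_n$.
\end{itemize}
The choices (C1) and (C3) are possible by continuity and compactness. For (C2) we apply Proposition~\ref{prop:control} to $\Phi=a_{\Theta_n}$ with a small $\eps$, and let $f_n$ be the resulting control $g$, extended by zero. Then
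\[
 F_n(D,\omega,z)=S_{1-\tau}\big(D,S^g(D,\omega,z),z(\tau+\cdot)-z(\tau)\big),
\]
and by Proposition~\ref{prop:wp} this tends to $F_0(D,\Phi(D,\omega),z)$ as $\eps\to0$, uniformly on $\DD_n\times K_n\times Z_n$. This completes the definition of $f$.

\subsection{Propagation of the Label}
Fix $D\in\DD_n$. We say that $\omega$ \emph{has label $\theta'$ at level $n$} if $\|\omega-F_\bw(D,a_{\theta'})\|_r<\eta_n$ for some $\bw\in\WW_n$. In this case (C3) gives
\begin{equation}\label{eq:read}
 \dist(\omega,K_n)<\eta_n,\qquad |R_n(\omega)-\theta'|\le\mathcal E_n(D)+2^{-n}.
\end{equation}
Let
\[
 \mathcal C_m=\big(\MM_m\times[0,1]\big)\cup\{(D,\theta_*(D)):D\in\DD_m\}.
\]
These sets increase with $m$. If $(D,\theta)\in\mathcal C_n$, then \eqref{eq:Theta} gives $\Theta_n-\theta=(1-\chi_n)(R_n-\theta)$. Since $(1-\chi_n)\mathcal E_n\le2^{-n}$, it follows from \eqref{eq:read} that
\begin{equation}\label{eq:drift}
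 |\Theta_n(D,\omega)-\theta|\le|\theta'-\theta|+2^{1-n}\qquad\text{if $\omega$ has label $\theta'$ at level $n$.}
\end{equation}

\begin{lemma}[\bf Persistence]\label{lem:persist}
Let $(D,\theta)\in\mathcal C_m$ and $\omega_0=a_\theta$, and put $\eps_m=2^{1-m}+2/(m+1)$. For every integer $t\ge0$, with probability at least $1-\eps_m$ the state $\omega_t$ has a label $\theta'$ at level $m$ with $|\theta'-\theta|\le2^{1-m}$.
\end{lemma}

\begin{proof}
Consider the event on which
\begin{itemize}
\item[(1)] for every $n\ge m$, \eqref{eq:window} holds for the times in $[t-T_n,t)$;
\item[(2)] the last time before $t$ of level at least $m$ has level greater than $m$;
\item[(3)] for every $n>m$, the last two times before $t$ of level at least $n$ do not both have level $n$.
\end{itemize}
Its complement has probability at most $2^{1-m}+(m+1)^{-1}+\sum_{n>m}(n+1)^{-2}\le\eps_m$. We work on this event.

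Put $(t_0,n_0)=(t,m)$. Let $t_{i+1}$ be the last time strictly before $t_i$ of level at least $n_i$, and let $n_{i+1}$ be its level. We claim that $n_0<n_1<\cdots$. By (2), $n_0<n_1$. If $n_0<\dots<n_i$ with $i\ge1$, then all times in $(t_i,t)$ have level less than $n_i$. So $t_{i+1}$ and $t_i$ are the last two times before $t$ of level at least $n_i$, and (3) gives $n_{i+1}>n_i$. This proves the claim. Together with (1), the same observation shows that for all $i\ge0$
\begin{equation}\label{eq:gap}
 t_i-t_{i+1}\le T_{n_i},\qquad \zeta_j\in Z_{n_i}\ \text{ for }t_{i+1}\le j<t_i,\qquad \xi_j<n_i\ \text{ for }t_{i+1}<j<t_i .
\end{equation}

Let $I$ be the last index with $t_I\ge0$. By \eqref{eq:gap}, $\omega_{t_I}=F_\bw(D,a_\theta)$ for a word $\bw\in\WW_{n_I}$. So $\omega_{t_I}$ has label $\theta$ at level $n_I$.

Suppose now that $i<I$ and that $\omega_{t_{i+1}}$ has label $\theta'$ at level $n_{i+1}$, and put $\theta''=\Theta_{n_{i+1}}(D,\omega_{t_{i+1}})$. By (C3) and \eqref{eq:write}, the state $\omega_{t_{i+1}+1}$ is within $\delta_{n_{i+1}}$ of $F_0(D,a_{\theta''},\zeta_{t_{i+1}})$. Since $n_i<n_{i+1}$, we may apply (C1) to the steps between the times $t_{i+1}+1$ and $t_i$. It shows that $\omega_{t_i}$ is within $\eta_{n_i}$ of $F_\bw(D,a_{\theta''})$, where $\bw$ consists of $(0,\zeta_{t_{i+1}})$ followed by these steps. By \eqref{eq:gap}, $\bw\in\WW_{n_i}$. Thus $\omega_{t_i}$ has label $\theta''$ at level $n_i$, and by \eqref{eq:drift}
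\[
 |\theta''-\theta|\le|\theta'-\theta|+2^{1-n_{i+1}} .
\]
Descending to $i=0$, the total error is at most $\sum_{n>m}2^{1-n}=2^{1-m}$.
\end{proof}

\subsection{The Invariant Measures}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $(D,\theta)\in\mathcal C_{m_0}$ and $\omega_0=a_\theta$. By Lemma~\ref{lem:persist} and \eqref{eq:read}, for every $t$ the law $\mu$ of $\omega_t$ satisfies
\begin{equation}\label{eq:key}
 \mu\Big\{\omega:\dist(\omega,K_m)\le2^{-m},\ |R_m(\omega)-\theta|\le\mathcal E_m(D)+2^{2-m}\Big\}\ge1-\eps_m,\qquad m\ge m_0 .
\end{equation}
The family of all measures which satisfy \eqref{eq:key} for some $(D,\theta)\in\mathcal C_{m_0}$ is tight. Indeed $\sum_i\eps_{i^2}<\infty$, and the sets $\bigcap_{i\ge i_0}\{\dist(\cdot,K_{i^2})\le2^{-i^2}\}$ are closed and totally bounded.

By \eqref{eq:feller} and the Krylov-Bogoliubov argument, the time averages of the laws of $\omega_t$ have a limit point $\mu_{D,\theta}$, which is invariant. It satisfies \eqref{eq:key}, because the sets there are closed. The choice $\theta=\theta_*(D)$ is available for every $D$, and this proves (i).

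Let $D\in\MM$. Then every $\theta\in[0,1]$ is allowed, and $\mathcal E_m(D)=0$ for large $m$. By \eqref{eq:key} and the Borel-Cantelli lemma, $\mu_{D,\theta}$ is carried by
\begin{equation}\label{eq:A}
 A_\theta=\Big\{\omega\in H^r:\lim_{i\to\infty}R_{i^2}(\omega)=\theta\Big\}.
\end{equation}
These Borel sets are pairwise disjoint. Almost every ergodic component of $\mu_{D,\theta}$ is carried by $A_\theta$, and we let $\mu^\theta$ be one such component. This proves (ii).

For (iii), fix $\omega_0,\omega_*\in H^r$ and $\eps\in(0,1)$. Apply Proposition~\ref{prop:control} with $Z=\{0\}$, $K=\{S_t(D,\omega_0,0):t\le1\}$ and $\Phi\equiv\omega_*$, and place the control on $[1-\tau,1]$. This gives a smooth $E$-valued path $z$ with $\|S_1(D,\omega_0,z)-\omega_*\|_r<\eps$. The path belongs to the Cameron-Martin space of $\zeta$, and hence to the support of its law. Since $\Prb(\xi_0=0)>0$, Proposition~\ref{prop:wp} shows that $\PP^D(\omega_0,\cdot)$ charges the ball of radius $\eps$ about $\omega_*$. As $\omega_0$ is arbitrary, so does every invariant measure.
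\end{proof}

\section{Equivalence of Transition Probabilities}\label{sec:uniq}

We use a feedback on the low modes, as in \cite{CGV,GMR}, but we let the number of controlled modes tend to infinity in finite time, as in the method of Lebeau and Robbiano \cite{LR}. No moment bounds are needed.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By conditioning, it suffices to prove the equivalence when $f$ is deterministic on $[0,1]$. Fix $b\in(\beta,\gamma)$ and put $\eps=(\gamma-b)/2$. Divide $[0,1)$ into consecutive intervals $I_n$, $n\ge0$, of lengths $c2^{-n\eps}$, where $c=1-2^{-\eps}$.

Let $\omega$ be the solution with datum $\omega_0$. Let $\tilde\omega$ be the solution with datum $\tilde\omega_0$ and the additional force
\[
 h=-\nu2^{n\gamma}P_{2^n}\rho\quad\text{on }I_n,\qquad \rho=\tilde\omega-\omega .
\]
The difference solves $\partial_t\rho+B(\tilde\omega,\rho)+B(\rho,\omega)+D\rho=h$. Hence
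\[
 \frac12\frac d{dt}\|\rho\|^2+\nu2^{n\gamma}\|\rho\|^2\le\|\nabla\omega\|_{L^\infty}\|\rho\|^2\qquad\text{on }I_n .
\]
In particular $h$ is bounded in every Sobolev norm on each $I_n$, so that $\tilde\omega$ exists on $[0,1)$ and is adapted. For $t\in I_n$ with $n\ge1$, the decay on $I_{n-1}$ alone gives
\[
 \|\rho(t)\|\le\Xi\exp\big(-c\nu2^{(n-1)(\gamma-\eps)}\big),\qquad \Xi=\|\rho(0)\|\exp\int_0^1\|\nabla\omega\|_{L^\infty}\,dt<\infty .
\]
Since $\gamma-\eps>b$, assumption $(\mathrm B_\beta)$ yields, almost surely,
\[
 \mathcal I:=\int_0^1\sum_k\frac{\langle h,\phi_k\rangle^2}{q_k^2}\,dt\le C\,\Xi^2\sum_{n\ge0}2^{2n\gamma}\exp\big(2\cdot2^{nb}-2c\nu2^{(n-1)(\gamma-\eps)}\big)<\infty .
\]
Thus $\tilde\zeta=\zeta+\int_0^\cdot h$ is continuous on $[0,1]$ with values in $Y$. Since $\rho(t)\to0$ in $L^2$ as $t\to1$, we have
\begin{equation}\label{eq:meet}
 S_1\Big(D,\tilde\omega_0,\tilde\zeta+\int_0^\cdot f\Big)=\omega(1).
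\end{equation}

Stop $h$ when the integral defining $\mathcal I$ reaches a value $R$. By Girsanov's theorem the resulting shifted process has a law equivalent to that of $\zeta$, and it coincides with $\tilde\zeta$ on $\{\mathcal I<R\}$. Letting $R\to\infty$, we see that the law of $\tilde\zeta$ is absolutely continuous with respect to that of $\zeta$. By \eqref{eq:meet}, $\PP^D(\omega_0,\cdot)\ll\PP^D(\tilde\omega_0,\cdot)$, and by symmetry the two measures are equivalent.

The remaining assertions are Doob's theorem \cite{KSch}: if all transition probabilities of a Markov chain on a Polish space are equivalent and $\mu$ is an invariant probability measure, then the law of the chain converges to $\mu$ in total variation from every starting point.
\end{proof}

\section{The Inviscid Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $f$ be the force \eqref{eq:force}. Fix $\alpha\ge0$, $\gamma>\beta$ and an integer $m_0\ge\max(\alpha,1)$, and let $D_\nu=\alpha+\nu\Lambda^\gamma\in\DD_{m_0}$ for $0\le\nu\le1$. By Theorem~\ref{thm:uniq}, for $\nu>0$ the only invariant measure is the measure $\mu_{D_\nu,\theta_*(D_\nu)}$ of Section~\ref{sec:constr}. It satisfies \eqref{eq:key} with $\theta=\theta_*(D_\nu)$. In particular these measures form a tight family.

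Let $\theta\in[0,1]$. Since $\theta_*(D_\nu)=\sin^2\big(1/(\nu(2^\gamma-1))\big)$, there are $\nu_i\to0$ with $\theta_*(D_{\nu_i})=\theta$. Along a subsequence, $\mu_{\alpha,\nu_i,\gamma}$ converges weakly to a measure $\mu$. By \eqref{eq:feller}, $\PP^{D_{\nu_i}}g\to\PP^{D_0}g$ uniformly on compact sets for every $g\in C_b(H^r)$. Together with tightness this shows that $\mu$ is invariant for $D_0=\alpha$.

For each $m\ge m_0$ we have $\mathcal E_m(D_{\nu_i})\to\mathcal E_m(D_0)=0$. Passing to the limit in \eqref{eq:key} we obtain
\[
 \mu\big\{|R_m-\theta|\le2^{3-m}\big\}\ge1-\eps_m,\qquad m\ge m_0 .
\]
So $\mu$ is carried by the set $A_\theta$ of \eqref{eq:A}. As $\theta$ is arbitrary, the limit points include a continuum of mutually singular measures.

If $\beta=0$, the same argument applies to the curve $\gamma\mapsto\alpha+\nu\Lambda^\gamma$, with $m_0\ge\max(\alpha,\nu)$. Along it $\kappa=\nu(2^\gamma-1)$ decreases continuously to zero as $\gamma\to0$, and the operators converge to the scalar $\alpha+\nu\in\MM_{m_0}$.
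\end{proof}

\appendix

\section{Bound on the nonlinear term in weighted spaces}

The following is a variant of the Gevrey estimates of \cite{FT,LO}. What matters in Section~\ref{sec:apriori} is that the constant does not depend on the weight.

\begin{lemma}[\bf Commutator estimate]\label{lem:comm}
Let $\varphi$ be concave and nondecreasing on $[0,\infty)$, with $\varphi(0)=0$. With a constant $C$ depending only on $r$,
\[
 |\langle B(a,\rho),\rho\rangle_\varphi|\le C|a|_\varphi\,\big|(1+\varphi(\Lambda))^{1/2}\rho\big|_\varphi^2,\qquad |B(a,z)|_\varphi\le C|a|_\varphi|\Lambda z|_\varphi .
\]
\end{lemma}

\begin{proof}
Put $m(x)=x^re^{\varphi(x)}$. Concavity implies that $\varphi$ is subadditive, that $x\varphi'(x)\le\varphi(x)$, and that $\varphi(\lambda x)\le\lambda\varphi(x)$ for $\lambda\ge1$. Since $r>1$ we have
\begin{equation}\label{eq:l1}
 \sum_je^{\varphi(|j|)}|\hat a_j|\le C|a|_\varphi .
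\end{equation}
The second bound follows from $m(|j+l|)\le C(|j|^r+|l|^r)e^{\varphi(|j|)+\varphi(|l|)}$, Young's inequality and \eqref{eq:l1}.

For the first bound we subtract $\langle B(a,m(\Lambda)\rho),m(\Lambda)\rho\rangle_{L^2}=0$ and obtain
\[
 |\langle B(a,\rho),\rho\rangle_\varphi|\le\sum_{j+l=k}\frac{|l|}{|j|}\,\big|m(|k|)-m(|l|)\big|\,|\hat a_j|\,|\hat\rho_l|\,m(|k|)|\hat\rho_k| .
\]
If $|j|>|l|/2$, then $\frac{|l|}{|j|}|m(|k|)-m(|l|)|\le Cm(|j|)e^{\varphi(|l|)}$. If $|j|\le|l|/2$, then $|k|$ and $|l|$ are comparable, and so are $\varphi(|k|)$ and $\varphi(|l|)$. From $m'(x)\le m(x)(r+\varphi(x))/x$ we then get
\[
 \frac{|l|}{|j|}\big|m(|k|)-m(|l|)\big|\le Ce^{\varphi(|j|)}m(|l|)\big(1+\varphi(|l|)\big)^{1/2}\big(1+\varphi(|k|)\big)^{1/2}.
\]
In both cases Young's inequality and \eqref{eq:l1} give the claim.
\end{proof}

\end{document}
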